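\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Per}{\mathcal{P}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Total mean curvature and the shadows of a hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove sharp lower bounds for the total absolute mean curvature of an immersed hypersurface of $\R^{n+1}$ in terms of its orthogonal projections, with no convexity assumption. For surfaces they reduce to the mean width and diameter estimates of Topping and Miura. We also deduce the Minkowski inequality in every dimension for hypersurfaces whose normals concentrate near an axis.
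\end{abstract}

\section{Introduction}

Our aim is to extend to all dimensions the sharp estimates which bound the size of a surface by its total mean curvature. Let $F:\Sigma^n\to\R^{n+1}$, $n\ge2$, be a smooth immersion of a closed manifold, not necessarily connected or orientable, and let $K=F(\Sigma)$. For a local unit normal $\nu$, let $H=\operatorname{div}_\Sigma\nu$ be the sum of the principal curvatures. The vector $\bH=H\nu$ is globally defined, and
\begin{equation}\label{first}
\int_\Sigma \operatorname{div}_\Sigma X=\int_\Sigma\ip{\bH}{X}
\end{equation}
for every smooth vector field $X$ on $\R^{n+1}$. We write $\pi_\theta$ for the orthogonal projection onto $\theta^\perp$, and $\omega_n$ for the volume of the unit ball in $\R^n$. When $\Sigma$ is the boundary of a convex body $C$, the formula of Kubota (see [S14, Chapter 5]) reads
\begin{equation}\label{kubota}
\int_{\partial C}H=\frac1{\omega_n}\int_{S^n}|\partial(\pi_\theta C)|\,d\theta .
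\end{equation}
For a non-smooth convex body, the right side defines the total mean curvature. For connected surfaces in $\R^3$ which are not convex, the following results were obtained recently.

\vskip .1in
(i) Topping [T26] proved that the total mean curvature of the convex hull of an embedded surface is at most $\int_\Sigma|H|$. This gives $\int_\Sigma|H|>2\pi\operatorname{diam}K$, as he had conjectured in [T98]. He also proved a version for surfaces with boundary.

\vskip .1in
(ii) Miura [Mi26] extended the diameter estimate to immersed surfaces, and obtained the sharp bound for the diameter of an immersed minimal surface by the length of its boundary.

\vskip .1in
(iii) J. Li and X. Li [LL26] found a differential inequality on the sphere of directions which also yields the comparison in (i). They, and Fogagnolo and Mazzieri [FM26], used such comparisons to prove the Minkowski inequality for all embedded surfaces.
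\vskip .1in

For $n\ge3$ both inequalities in (i) are false. Two distant unit spheres joined by a very thin tube have bounded $\int|H|$, while their convex hull is as large as we please. The diameter can be bounded by $\int|H|^{n-1}$ instead [T08], but this leaves the question of what the sharp comparison for $\int|H|$ should be. Fogagnolo and Mazzieri [FM26, Section 1] point out that the method of (i) does not answer it. That method uses flat discs as barriers to show that plane sections of the mean convex hull have no holes, and a two-dimensional disc is not a hypersurface when $n\ge 3$.

We answer the question by showing that (\ref{kubota}) survives as an inequality for every closed hypersurface, once the perimeter of a shadow is measured in the following way.

\begin{definition}
Let $A\subset\R^m$ be compact, $m\ge2$. A function $f:\R^m\to[0,1]$ is admissible for $A$ if it is Lipschitz, has compact support, and equals $1$ near $A$. The enclosing perimeter of $A$ is
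$$\Per(A)=\inf\Big\{\int_{\R^m}|\nabla f| : f \mbox{ is admissible for } A\Big\}.$$
\end{definition}

This is the usual $1$-capacity. By mollification, the coarea formula and Sard's theorem, it equals the infimum of $|\partial O|$ over smooth bounded open sets $O\supset A$. The quantity $\Per(\pi_\theta K)$ is always computed inside the $n$-dimensional space $\theta^\perp$. For a linear subspace $E$, we denote by $K|E$ the orthogonal projection of $K$ onto $E$. Our main result is

\begin{theorem}\label{main}
Let $F:\Sigma^n\to\R^{n+1}$, $n\ge2$, be a closed immersed hypersurface with image $K$.

(a) For every unit vector $\theta$,
\begin{equation}\label{a}
\int_\Sigma|\ip{\bH}{\theta}|\ \ge\ 2\,\Per(\pi_\theta K).
\end{equation}

(b) We have
\begin{equation}\label{b}
\int_\Sigma|H|\ \ge\ \frac1{\omega_n}\int_{S^n}\Per(\pi_\theta K)\,d\theta,
\end{equation}
with equality if and only if $F$ is an embedding onto the boundary of a convex body.

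(c) For every subspace $E$ of dimension $n-1$,
\begin{equation}\label{c}
\int_\Sigma|H|\ >\ 2\pi\,\mathcal H^{n-1}(K|E),
\end{equation}
and the constant $2\pi$ is optimal in each dimension.
\end{theorem}

\begin{remark}
A connected compact set in the plane has the same enclosing perimeter as its convex hull; see Lemma~\ref{basic}. Thus for connected surfaces, (b) and (c) are the two inequalities in (i). For embedded surfaces, (a) can also be derived from the differential inequality of [LL26]. To our knowledge all three statements are new for $n\ge3$.
\end{remark}

The proof compares two ways of measuring how $\Per$ grows when $K$ is dragged along a line. The initial rate is controlled by the mean curvature, the final rate is controlled by the shadow, and the rate is non-increasing. The last fact follows from strong subadditivity, a standard property of capacities since Choquet [Ch54]. The deduction of concavity from strong subadditivity and translation invariance is borrowed from the theory of entropy; see [RR67], and [HT07] for its use with areas of minimal surfaces. No regularity theory for minimal hypersurfaces is needed.

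The problem behind (iii) is whether the Minkowski inequality
\begin{equation}\label{mink}
\Big(\int_\Sigma|H|\Big)^n\ \ge\ n^n|S^n|\,|\Sigma|^{n-1}
\end{equation}
holds for all closed hypersurfaces. For $n\ge3$ it is known for star-shaped mean convex domains [GL09] and, by work of Huisken, for outward minimizing domains; see [AFM22]. In general, Brendle's inequality [Bre21] gives (\ref{mink}) with $\omega_n$ in place of $|S^n|$, a constant dictated by flat discs. We use Theorem~\ref{main} to prove (\ref{mink}) for hypersurfaces which are mostly horizontal, with any number of sheets and any topology. We do not prove (\ref{mink}) in general.

Section 2 contains the proof of Theorem~\ref{main}. Section 3 treats domains and hypersurfaces with boundary, including minimal ones. Section 4 gives the application to (\ref{mink}).

\section{Proof of Theorem~\ref{main}}

Clearly $\Per$ is monotone under inclusion, invariant under isometries, and homogeneous of degree $m-1$ under dilations of $\R^m$. We collect its other standard properties.

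\begin{lemma}\label{basic}
Let $A,B\subset\R^m$ be compact.

(a) $\Per(A\cup B)+\Per(A\cap B)\le\Per(A)+\Per(B)$.

(b) $\Per(A)\ge2\,\mathcal H^{m-1}(\pi_eA)$ for every unit vector $e$, and
$$\Per(A)\ge\frac1{\omega_{m-1}}\int_{S^{m-1}}\mathcal H^{m-1}(\pi_eA)\,de .$$

(c) If $A$ is a convex body, then $\Per(A)=|\partial A|$.
\end{lemma}

\noindent{\bf Proof of Lemma~\ref{basic}.} If $f$ and $g$ are admissible for $A$ and $B$, then $\max(f,g)$ and $\min(f,g)$ are admissible for $A\cup B$ and $A\cap B$. The lengths of their gradients add up to $|\nabla f|+|\nabla g|$ almost everywhere. This gives (a).

An admissible function has variation at least $2$ on each line meeting $A$, so $\int|\partial_ef|\ge2\mathcal H^{m-1}(\pi_eA)$. Together with
\begin{equation}\label{cauchy}
\int_{S^{m-1}}|\ip{v}{e}|\,de=2\omega_{m-1}|v|,
\end{equation}
this gives (b). In (c), the lower bound follows from (b) and Cauchy's surface area formula. The upper bound follows by using functions of the distance to $A$.

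\bigskip

For a compact set $A\subset\R^{n+1}$ and an interval $I$, we write $A+I\theta$ for the set of points $x+s\theta$ with $x\in A$, $s\in I$.

\begin{lemma}\label{sweep}
Let $A\subset\R^{n+1}$ be compact, let $\theta$ be a unit vector, and put $P(t)=\Per(A+[0,t]\theta)$. Then for every $t>0$,
\begin{equation}\label{slopes}
\Per(\pi_\theta A)\ \le\ \frac{P(t)-P(0)}t\ \le\ \limsup_{s\to0^+}\frac{P(s)-P(0)}s .
\end{equation}
\end{lemma}

\noindent{\bf Proof of Lemma~\ref{sweep}.} For an integer $j\ge1$, the sets $A+[0,jt]\theta$ and $A+[t,(j+1)t]\theta$ are translates of each other. Their union is $A+[0,(j+1)t]\theta$, and their intersection contains $A+[t,jt]\theta$. Lemma~\ref{basic}(a) gives
$$P((j+1)t)+P((j-1)t)\le2P(jt).$$
The increments of the sequence $P(jt)$ therefore do not increase, and
\begin{equation}\label{conc}
P(jt)-P(0)\le j\,\big(P(t)-P(0)\big).
\end{equation}
Replacing $t$ by $t/j$ and letting $j\to\infty$, we get the second inequality in (\ref{slopes}).

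Suppose that $\alpha\le\ip{x}{\theta}\le\beta$ on $A$. For $\beta\le z\le\alpha+T$, the section of $A+[0,T]\theta$ at height $z$ is a translate of $\pi_\theta A$. An admissible function restricts to an admissible function on each such hyperplane, so Fubini's theorem gives
$$P(T)\ge(T-\beta+\alpha)\,\Per(\pi_\theta A).$$
We insert this with $T=jt$ into (\ref{conc}), divide by $jt$, and let $j\to\infty$. This proves the first inequality.

\bigskip

It remains to bound the right side of (\ref{slopes}). We begin with a local estimate, and write $a^+=\max(a,0)$.

\begin{lemma}\label{graph}
Let $u_0\le u_1$ be smooth functions on a closed ball $D\subset\R^n$ which agree near $\partial D$. Put
$$G=\{(y,z):y\in D,\ u_0(y)\le z\le u_1(y)\},\qquad
h=-\operatorname{div}\frac{\nabla u_1}{\sqrt{1+|\nabla u_1|^2}} .$$
If the compact set $L$ contains the graph of $u_0$, then
$$\Per(L\cup G)\le\Per(L)+\int_Dh^+(u_1-u_0)\,dy .$$
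\end{lemma}

\noindent{\bf Proof of Lemma~\ref{graph}.} Let $f$ be admissible for $L$, and let $W=\sqrt{1+|\nabla u_1|^2}$. The unit vector field $N(y,z)=(-\nabla u_1(y),1)/W(y)$ has divergence $h(y)$. Since $1-f$ vanishes near the graph of $u_0$, the divergence theorem for $(1-f)N$ on $G$ gives
\begin{equation}\label{calib}
\int_D\big(1-f(y,u_1(y))\big)W\,dy\le\int_Dh^+(u_1-u_0)\,dy+\int_G|\nabla f| .
\end{equation}
Let $\zeta_\epsilon$ be $1$ on $(-\infty,\epsilon]$, $0$ on $[2\epsilon,\infty)$, and linear in between. Define
$$f_\epsilon=f+(1-f)\,\zeta_\epsilon(z-u_1(y))$$
on the set $\{y\in D,\ z\ge u_0(y)\}$, and $f_\epsilon=f$ elsewhere. For small $\epsilon$ the added term vanishes near the boundary of this set, because $f=1$ near the graph of $u_0$ and $u_1=u_0$ near $\partial D$. Hence $f_\epsilon$ is admissible for $L\cup G$. Moreover,
$$\int|\nabla f_\epsilon|\le\int_{\R^{n+1}\setminus G}|\nabla f|
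+\frac1\epsilon\int_D\int_{u_1+\epsilon}^{u_1+2\epsilon}(1-f)\,W\,dz\,dy .$$
As $\epsilon\to0$, the last term tends to the left side of (\ref{calib}). The lemma follows on taking the infimum over $f$.

\bigskip

The set $L$ in Lemma~\ref{graph} may meet $G$ in any way. This is what allows self-intersections in the next lemma.

\begin{lemma}\label{push}
Let $F:S^{\prime}\to\R^{n+1}$ be a closed immersed hypersurface with a global unit normal $\nu$, and let $L\supset F(S')$ be compact. For a smooth function $\varphi\ge0$ on $S'$, put
$$L[\varphi]=L\cup\{F(p)+r\nu(p):p\in S',\ 0\le r\le\varphi(p)\}.$$
Then, as $t\to0^+$,
$$\Per(L[t\varphi])\le\Per(L)+t\int_{S'}H^+\varphi+o(t).$$
\end{lemma}

\noindent{\bf Proof of Lemma~\ref{push}.} Near each point, and in suitable Euclidean coordinates, $F$ is the graph of a function $u$ defined near a closed ball $D$, with $\nu$ pointing upward. By a partition of unity, write $\varphi=\varphi_1+\cdots+\varphi_k$, where each $\varphi_i\ge0$ is smooth and is supported in one such patch, over the interior of $D$. Let $\Phi_i=\varphi_1+\cdots+\varphi_i$ and $\Phi_0=0$.

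Fix $i$. For small $t$ and $0\le\tau\le1$, the map $F+t(\Phi_{i-1}+\tau\varphi_i)\nu$ on the corresponding patch defines a graph $u_\tau$ over $D$. As $t\to0$, $u_\tau$ converges smoothly to $u$, uniformly in $\tau$. We have
$$\partial_\tau u_\tau=t\,\varphi_i\,\ip{\nu}{(-\nabla u_\tau,1)}\ge0,$$
where $\varphi_i$ and $\nu$ are evaluated at the point of $S'$ which is mapped to $(y,u_\tau(y))$. Therefore $u_0\le u_1$, with equality near $\partial D$, and
$$\frac{u_1-u_0}{t}\longrightarrow\varphi_i\sqrt{1+|\nabla u|^2}$$
uniformly. The set $L[t\Phi_{i-1}]$ contains the graph of $u_0$, and $L[t\Phi_i]$ is contained in the union of $L[t\Phi_{i-1}]$ with the region between the two graphs. The function $h$ of Lemma~\ref{graph} converges uniformly to $H$, so
$$\Per(L[t\Phi_i])\le\Per(L[t\Phi_{i-1}])+t\int_{S'}H^+\varphi_i+o(t).$$
Summing over $i$ proves the lemma.

\bigskip

\noindent{\bf Proof of Theorem~\ref{main}.} Let $S'$ be the double cover of $\Sigma$ consisting of all unit normal vectors. It is immersed by $F$ and has a tautological unit normal $\nu$. Fix $\theta$, and choose a smooth function $\varphi>\ip{\nu}{\theta}^+$ on $S'$.

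By the local tubular neighborhood theorem, for small $s\ge0$ we can write
\begin{equation}\label{tube}
F(p)+s\theta=F(q)+r\nu(q),\qquad r=s\ip{\nu(q)}{\theta}+O(s^2),
\end{equation}
where $q$ is within distance $O(s)$ of $p$. The errors are uniform by compactness. Passing to the opposite normal if necessary, we may assume that $r\ge0$, and then $r\le s\varphi(q)$ for small $s$. Thus, for small $t$,
\begin{equation}\label{incl}
K+[0,t]\theta\subset K[t\varphi].
\end{equation}
Lemmas \ref{sweep} and \ref{push} give $\Per(\pi_\theta K)\le\int_{S'}H^+\varphi$. Letting $\varphi$ tend uniformly to $\ip{\nu}{\theta}^+$, we find
\begin{equation}\label{half}
\Per(\pi_\theta K)\le\int_{S'}H^+\ip{\nu}{\theta}^+=\int_\Sigma\ip{\bH}{\theta}^+ .
\end{equation}
By (\ref{first}), $\int_\Sigma\bH=0$. So the last integral is $\frac12\int_\Sigma|\ip{\bH}{\theta}|$, and (a) is proved.

The function $\theta\mapsto\Per(\pi_\theta K)$ is upper semicontinuous. Indeed, a function admissible for $\pi_\theta K$ is also admissible for $\pi_\theta RK$ when the rotation $R$ is close to the identity. We may therefore integrate (\ref{a}) over $S^n$, and (\ref{cauchy}) gives (\ref{b}).

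For (c), let $\theta$ range over the unit circle in $E^\perp$. Then $E$ is a hyperplane in $\theta^\perp$, and Lemma~\ref{basic}(b) gives $\Per(\pi_\theta K)\ge2\mathcal H^{n-1}(K|E)$. Let $\bH^\perp$ be the component of $\bH$ in $E^\perp$. Integrating (\ref{a}) over the circle, we get
$$4\int_\Sigma|\bH^\perp|\ \ge\ 8\pi\,\mathcal H^{n-1}(K|E).$$
If $\bH=\bH^\perp$ everywhere, the coordinate functions along $E$ would be harmonic on $\Sigma$, hence locally constant. Each component would then be immersed in a hyperplane, which is impossible for a closed $n$-manifold. This proves the strict inequality (\ref{c}). To see that the constant is optimal, let $D_0$ be a ball in $E$. The total mean curvature of the $\epsilon$-neighborhood of $D_0$ in $\R^{n+1}$ tends to $2\pi\mathcal H^{n-1}(D_0)$. These convex bodies can be approximated by smooth ones, and (\ref{kubota}) is continuous under this approximation.

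We turn to equality in (b). It holds for convex hypersurfaces, by (\ref{kubota}) and Lemma~\ref{basic}(c). Conversely, suppose that equality holds. Then (\ref{half}) is an equality for almost every $\theta$, and by upper semicontinuity for every $\theta$. Both inequalities in (\ref{slopes}) are then equalities for $A=K$, so
\begin{equation}\label{affine}
t\longmapsto\Per(K+[0,t]\theta)\quad\mbox{is affine on $[0,\infty)$ for every }\theta .
\end{equation}
Let $C$ be the convex hull of $K$. It has non-empty interior.

\begin{claim}\label{hull}
$\Per(C)=\Per(K)$.
\end{claim}

To prove this, let $\mathcal C$ be the family of compact sets $L\supset K$ with $\Per(L)=\Per(K)$. If $L\in\mathcal C$ and a compact set $A$ contains a translate $K+v$, then $A\cap(L+v)\supset K+v$, and Lemma~\ref{basic}(a) gives
\begin{equation}\label{absorb}
\Per(A\cup(L+v))=\Per(A).
\end{equation}
In particular $\mathcal C$ is closed under finite unions. For $L\in\mathcal C$ and $a,b\in[0,T]$, put
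$$A=(K+[0,T]\theta)\cup(L+a\theta),\qquad B=(K+[-T,0]\theta)\cup(L-b\theta).$$
By Lemma~\ref{basic}(a), (\ref{absorb}) and (\ref{affine}),
$$\Per(A\cap B)\le2\Per(K+[0,T]\theta)-\Per(K+[-T,T]\theta)=\Per(K).$$
Hence $A\cap B\in\mathcal C$.

Let $U$ be the union of the interiors of all members of $\mathcal C$. Any two points $x$ and $x+(a+b)\theta$ of $U$ are interior to a single $L\in\mathcal C$, and then $x+a\theta$ is interior to $A\cap B$. So $U$ is convex.

Next we check that $K\subset\overline U$. Given $x=F(p)$, let $q_0$ maximize $|F-x|$. At $q_0$ the vector $F-x$ is normal and the second fundamental form is definite. So there is $q$ near $q_0$ such that $F(q)-x$ is tangent to $\Sigma$ neither at $q$ nor at $p$. Write $F(q)-x=T\theta$. By the inverse function theorem, each point $x+a\theta$ with $0<a<T$ is interior both to $K+[0,T]\theta$ and to $K+[-T,0]\theta$. It therefore belongs to $U$, and $x\in\overline U$.

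As $U$ is open and convex, it contains the interior of $C$. Contract $C$ by a factor $\lambda<1$ about an interior point. The resulting compact subset of $U$ lies in one member of $\mathcal C$, so $\lambda^n\Per(C)\le\Per(K)$. Letting $\lambda\to1$ proves Claim~\ref{hull}.

\bigskip

Now let $\Sigma_0=F^{-1}(\operatorname{int}C)$, and let $\chi:\Sigma\to[0,1]$ be smooth with compact support in $\Sigma_0$. Short normal segments starting in the support of $\chi$ lie in $C$. Thus (\ref{incl}) implies
$$K+[0,t]\theta\subset C[t(1-\chi)\varphi]$$
for small $t$. We apply Lemma~\ref{push} with $L=C$ and use Claim~\ref{hull}. The argument for (\ref{half}) now gives
$$\Per(\pi_\theta K)\le\int_\Sigma(1-\chi)\ip{\bH}{\theta}^+ .$$
Since (\ref{half}) is an equality for all $\theta$, it follows that $\bH=0$ on $\Sigma_0$.

Suppose that $\Sigma_0$ is not empty. It contains no component of $\Sigma$, since there are no closed minimal hypersurfaces in $\R^{n+1}$. So there is a small open geodesic ball in $\Sigma_0$ whose boundary contains a point $q\notin\Sigma_0$. Take a non-constant affine function $\ell\ge0$ on $C$ with $\ell(F(q))=0$. Then $\ell\circ F$ is positive and harmonic in the ball. Its gradient vanishes at $q$, which is a minimum point on $\Sigma$. This contradicts the Hopf boundary lemma.

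Consequently $K\subset\partial C$. By invariance of domain, $F:\Sigma\to\partial C$ is a local homeomorphism, and hence a covering map. Since $\partial C$ is simply connected, each component of $\Sigma$ is embedded onto $\partial C$. By (\ref{kubota}), equality in (\ref{b}) allows only one component. This completes the proof of Theorem~\ref{main}.

\section{Domains and hypersurfaces with boundary}

When the hypersurface bounds a domain, only the positive part of the mean curvature is needed.

\begin{lemma}\label{domain}
Let $\Omega$ be a compact $(n+1)$-manifold with smooth boundary, and let $F:\Omega\to\R^{n+1}$ be an immersion with image $K$. Let $\nu$ be the outward normal. Then for every unit vector $\theta$,
\begin{equation}\label{oneside}
\int_{\partial\Omega}H^+\ip{\nu}{\theta}^+\ \ge\ \Per(\pi_\theta K).
\end{equation}
Moreover, $\int_{\partial\Omega}H^+$ is at least as large as the right sides of (\ref{b}) and (\ref{c}).
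\end{lemma}

\noindent{\bf Proof of Lemma~\ref{domain}.} Take $S'=\partial\Omega$ and a smooth function $\varphi>\ip{\nu}{\theta}^+$. Since $F$ is open on the interior of $\Omega$, we have $\partial K\subset F(\partial\Omega)$. So a point of $K+[0,t]\theta$ which is not in $K$ has the form $F(p)+s\theta$, with $p\in\partial\Omega$ and $0\le s\le t$. Write it as in (\ref{tube}). For small $t$ we must have $r>0$, because $K$ contains the image of an inner collar. Hence (\ref{incl}) holds, and Lemmas \ref{sweep} and \ref{push} give (\ref{oneside}).

The integral of $\ip{\nu}{\theta}^+$ over $\theta\in S^n$ is $\omega_n$, and its integral over a great circle is at most $2$. The last assertion follows by averaging as in Section 2.

\bigskip

Now let $\Sigma$ be a compact immersed hypersurface with smooth boundary. We extend it slightly beyond $\partial\Sigma$, and let $d$ be a smooth function on the extension which is negative in the interior of $\Sigma$ and equals the signed distance to $\partial\Sigma$ near and outside $\partial\Sigma$. Fix a closed convex set $Q\subset\R^2$ with smooth boundary, symmetric under $(d,s)\mapsto(d,-s)$, such that
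$$Q\cap\{d\le0\}=\{d\le0,\ |s|\le1\},\qquad Q\subset\{d\le1\}.$$
In the normal line bundle of the extension, put
\begin{equation}\label{thick}
\Omega_\epsilon=\{(p,s\nu):(d(p),s)\in\epsilon Q\}.
\end{equation}
For small $\epsilon$ this is a compact manifold with smooth boundary. The map $(p,s\nu)\mapsto F(p)+s\nu$ immerses it, with image containing $F(\Sigma)$.

Over each point of $\Sigma$, the boundary of $\Omega_\epsilon$ has two sheets, with mean curvatures $\pm H+O(\epsilon)$. Together they contribute $\int_\Sigma|H|+O(\epsilon)$ to the integral of $H^+$. The rest of the boundary is a bundle over $\partial\Sigma$ whose fiber is the arc $\partial Q\cap\{d\ge0\}$, scaled by $\epsilon$. Let $\kappa\ge0$ and $\sigma$ be the curvature and the arc length of the unscaled arc. On this part the mean curvature is $\epsilon^{-1}\kappa+O(1)$, and the area element is $\epsilon(1+O(\epsilon))\,d\sigma\,d\mathcal H^{n-1}$. Since $\int\kappa\,d\sigma=\pi$, we obtain
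$$\lim_{\epsilon\to0}\int_{\partial\Omega_\epsilon}H^+=\int_\Sigma|H|+\pi|\partial\Sigma| .$$
Lemma~\ref{domain} now yields

\begin{theorem}\label{bdry}
Let $\Sigma^n$ be a compact immersed hypersurface of $\R^{n+1}$ with smooth boundary and image $K$. Then
$$\int_\Sigma|H|+\pi|\partial\Sigma|\ \ge\ \frac1{\omega_n}\int_{S^n}\Per(\pi_\theta K)\,d\theta,$$
and for every subspace $E$ of dimension $n-1$,
$$\int_\Sigma|H|+\pi|\partial\Sigma|\ \ge\ 2\pi\,\mathcal H^{n-1}(K|E).$$
In particular, if $\Sigma$ is minimal, then $|\partial\Sigma|\ge2\,\mathcal H^{n-1}(K|E)$.
\end{theorem}

The first inequality is an equality for convex domains in a hyperplane, as one sees by applying (\ref{kubota}) to their thin neighborhoods. The other two are asymptotically sharp when such domains collapse onto a ball in $E$.

\section{A case of the Minkowski inequality}

Inequality (\ref{a}) uses only the component of $\bH$ along $\theta$. The other components remain available for an independent estimate of the area. Put
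$$\gamma_n=\left(\frac{|S^n|\,(n-1)^{(n-1)/2}}{2\,\omega_n\,n^{n/2}}\right)^{1/(n-1)} .$$

\begin{theorem}\label{flat}
For every closed immersed hypersurface $\Sigma^n$ of $\R^{n+1}$ and every unit vector $\theta$,
\begin{equation}\label{product}
\Big(\int_\Sigma|\pi_\theta\bH|\Big)^{n-1}\int_\Sigma|\ip{\bH}{\theta}|
\ \ge\ 2n^n\omega_n\Big(\int_\Sigma|\ip{\nu}{\theta}|^{2/n}\Big)^{n-1},
\end{equation}
and the constant is optimal. If $n\ge3$, then $\gamma_n<1$, and the Minkowski inequality (\ref{mink}) holds whenever
\begin{equation}\label{hyp}
\int_\Sigma|\ip{\nu}{\theta}|^{2/n}\ \ge\ \gamma_n|\Sigma|\quad\mbox{for some }\theta .
\end{equation}
\end{theorem}

The horizontal estimate comes from optimal transport on the shadow. The device of composing a transport map with a linear projection of a submanifold is due to Castillon [Ca10].

\begin{lemma}\label{transport}
If $\pi_\theta K$ lies in a bounded open set $O\subset\theta^\perp$ of volume at most $\omega_nr^n$, then
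$$\int_\Sigma|\pi_\theta\bH|\ \ge\ \frac nr\int_\Sigma|\ip{\nu}{\theta}|^{2/n}.$$
\end{lemma}

\noindent{\bf Proof of Lemma~\ref{transport}.} By the theorems of Brenier [Br91] and McCann [Mc97], there is a convex $1$-Lipschitz function $\psi_0$ on $\theta^\perp$ whose gradient carries the uniform probability measure on $O$ to that on the unit ball, and whose pointwise Hessian has determinant $\omega_n/|O|\ge r^{-n}$ almost everywhere in $O$. The distributional Hessian of a convex function dominates its pointwise Hessian, and $\det^{1/n}$ is concave and monotone on non-negative matrices. Hence a mollification $\psi$ of $\psi_0$ at a small scale is convex and satisfies $|\nabla\psi|\le1$ everywhere and $\det D^2\psi\ge r^{-n}$ on $\pi_\theta K$.

Let $X=(\nabla\psi)\circ\pi_\theta$ and $\nu'=\pi_\theta\nu$. The matrix $I-\nu'\otimes\nu'$ on $\theta^\perp$ is non-negative, with determinant $\ip{\nu}{\theta}^2$. The arithmetic-geometric mean inequality gives
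$$\operatorname{div}_\Sigma X=\operatorname{tr}\big(D^2\psi\,(I-\nu'\otimes\nu')\big)\ \ge\ \frac nr\,|\ip{\nu}{\theta}|^{2/n}.$$
Since $\ip{\bH}{X}\le|\pi_\theta\bH|$, the lemma follows from (\ref{first}).

\bigskip

\noindent{\bf Proof of Theorem~\ref{flat}.} Write
$$a=\int_\Sigma|\pi_\theta\bH|,\qquad b=\int_\Sigma|\ip{\bH}{\theta}|,\qquad J=\int_\Sigma|\ip{\nu}{\theta}|^{2/n}.$$
Given $\epsilon>0$, define $r$ by $n\omega_nr^{n-1}=b/2+\epsilon$. By (\ref{a}), the shadow lies in a smooth bounded open set $O$ with $|\partial O|\le n\omega_nr^{n-1}$. The isoperimetric inequality gives $|O|\le\omega_nr^n$, and Lemma~\ref{transport} gives $ar\ge nJ$. Thus
$$a^{n-1}(b/2+\epsilon)\ge n^n\omega_nJ^{n-1},$$
which proves (\ref{product}). For the boundary of the thickening (\ref{thick}) of the unit ball in $\theta^\perp$, both $a$ and $b$ tend to $2n\omega_n$, while $J$ tends to $2\omega_n$. So the constant is optimal.

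The triangle inequality for integrals with values in $\R^2$ gives $(\int_\Sigma|H|)^2\ge a^2+b^2$. We split $a^2$ into $n-1$ equal parts and apply the arithmetic-geometric mean inequality, to obtain
$$\Big(\int_\Sigma|H|\Big)^n\ \ge\ \frac{n^{n/2}}{(n-1)^{(n-1)/2}}\,a^{n-1}b\ \ge\ n^n|S^n|\Big(\frac J{\gamma_n}\Big)^{n-1}.$$
Hence (\ref{hyp}) implies (\ref{mink}).

Finally we check that $\gamma_n<1$. For $n=3$ we have $\gamma_3^2=\pi/(2\sqrt3)<1$. In general $|S^n|/\omega_n=nW_{n-1}$, where $W_j=\int_0^\pi\sin^js\,ds$. The sequence $W_j$ decreases and satisfies $jW_jW_{j-1}=2\pi$, so $W_{n-1}^2\le2\pi/(n-1)$. For $n\ge4$, Bernoulli's inequality then gives
$$\gamma_n^{2(n-1)}\le\frac\pi2\Big(1+\frac1{n-1}\Big)^{-(n-2)}\le\frac\pi2\cdot\frac35<1 .$$
This completes the proof.

\begin{corollary}
Let $n\ge3$, and define $\rho$ by $|\Sigma|=|S^n|\rho^n$. If $K$ lies in a slab of width $w\le2(1-\gamma_n)\rho/n$, then (\ref{mink}) holds.
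\end{corollary}

Indeed, we may assume that the slab is $|\ip{x}{\theta}|\le w/2$. If (\ref{mink}) failed, then $\int_\Sigma|H|<n|\Sigma|/\rho$. Taking $X=\ip{x}{\theta}\theta$ in (\ref{first}), we would get
$$\int_\Sigma\big(1-\ip{\nu}{\theta}^2\big)\le\frac w2\int_\Sigma|H|\le(1-\gamma_n)|\Sigma| .$$
Since $|\ip{\nu}{\theta}|^{2/n}\ge\ip{\nu}{\theta}^2$, this implies (\ref{hyp}), a contradiction.

\begin{remark}
The hypothesis (\ref{hyp}) is restrictive. It rules out counterexamples to (\ref{mink}) made of nearly parallel sheets, but it does not cover hypersurfaces close to the round sphere. The obstacle in general is that a shadow does not count the sheets lying above it, and Lemma~\ref{transport} counts them efficiently only when they are nearly horizontal. The Minkowski inequality for arbitrary mean convex hypersurfaces with $n\ge3$ is not settled by the present argument.
\end{remark}

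\end{document}
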